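\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pp}{\bm{P}}
\newcommand{\pq}{\bm{Q}}
\newcommand{\ee}{\bm{e}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Complemented sequences and medians of the exponent]{On complemented basic sequences in variable exponent Lebesgue spaces and medians of the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ansorena and Bello proved that if an exponent $\pp$ is bounded away from zero and infinity, then the complemented subsymmetric basic sequences of $L_{\pp}$ are equivalent to unit vector systems of spaces $\ell_r$, where $r=2$ or $r$ lies in the essential range of $\pp$. We give a short proof, in which $r$ appears as a limit of medians of $\pp$. It needs only Khintchine's inequalities and basic measure theory, and it treats atomic and nonatomic measures, as well as locally convex and nonconvex spaces, at the same time.
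\end{abstract}
\maketitle

\section{Introduction}\noindent
Variable exponent Lebesgue spaces arise when the power in the definition of $L_p$ is allowed to change from point to point. They are widely used in problems with nonuniform growth. For functional analysis, they are a natural place to test which features of $L_p$ survive the loss of rearrangement invariance. This article concerns one such feature: few complemented subspaces have a subsymmetric basis, that is, an unconditional basis equivalent to each of its subsequences.

For constant exponents the answer is classical. If $1<p<\infty$, then $L_p$ contains complemented copies of $\ell_p$ and $\ell_2$ (see \cite{Pel}), and Kadets and Pe{\l}czy\'{n}ski \cite{KP} showed that these account for all its complemented subsymmetric basic sequences. For $p=1$, Lindenstrauss and Pe{\l}czy\'{n}ski \cite{LP} showed that only $\ell_1$ occurs.

Hern\'andez and Ruiz \cite{HR} took up the case of a variable exponent $\pp\ge1$ on a nonatomic space, and constructed a complemented copy of $\ell_r$ in $L_{\pp}$ for each $r$ in the essential range of $\pp$. Ansorena and Bello \cite{AB} then proved that, for bounded exponents, $\ell_2$ is the only other possibility. They also dealt with exponents that take values below one, and with the counting measure. Their proof reduces the problem to disjointly supported sequences by means of a dichotomy theorem from \cite{ABpos}. It then uses Musielak--Orlicz spaces to identify both the sequence and its dual sequence with bases of Orlicz spaces. Finally, it analyses the mixtures of power functions whose Young conjugates are again of that kind.

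We give a direct proof of their classification that uses neither Orlicz functions nor the conjugate exponent. Let $(x_n)$ be a complemented subsymmetric sequence whose projecting functionals are given by functions $(g_n)$, and consider the measures $d\nu_n=\abs{x_ng_n}\,d\mu$. Everything rests on one observation: the square function of $(x_n)$ keeps its size if each $x_n$ is restricted to a set whose $\nu_n$-measure is bounded below. If the restrictions can be taken uniformly bounded, we get $\ell_2$. Otherwise, along a subsequence, they can be taken disjointly supported, and we cut them once more at a median $r_n$ of $\pp$ with respect to $\nu_n$. The half where $\pp\ge r_n$ gives an upper estimate by $\sum_n\abs{a_n}^{r_n}$, and the half where $\pp\le r_n$ gives the matching lower estimate.

The ingredients have a history. Cutting a vector at a point that halves the mass of its product with the projecting functional is an idea of Casazza and Kalton. They used it to describe the complemented disjoint sequences of left- or right-dominant sequence spaces \cite[Theorem~5.6]{CK}. A restriction principle for complemented block sequences in quasi-Banach spaces appears in \cite{AA}. The square function estimates are instances of those of Maurey \cite[Theorem~1.d.6]{LT} and Kalton \cite{Kalton}, and the alternative between bounded and disjoint pieces follows the method of \cite{KP}. Our contribution is to combine these ideas, applying the first to the distribution of the exponent. We prove the versions we need, so the proof of the classification quotes nothing beyond Khintchine's inequalities and textbook measure theory.

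The article is arranged as follows. Section~\ref{sec:VE} fixes the notation and collects elementary facts. Section~\ref{sec:square} proves the restriction lemma. Section~\ref{sec:main} contains the median argument and the main results, among them Theorems~5.4 and~5.7 of \cite{AB}.

\section{Variable exponent Lebesgue spaces}\label{sec:VE}\noindent
Throughout, $\FF$ is the real or complex field, $(\Omega,\Sigma,\mu)$ is a $\sigma$-finite measure space, and $\pp\colon\Omega\to(0,\infty)$ is a measurable function whose essential infimum $\pp^-$ and essential supremum $\pp^+$ satisfy
\[
0<\pp^-\le\pp^+<\infty.
\]
The essential range $R(\pp)$ is the compact set of those $r$ for which $\{\abs{\pp-r}<\eta\}$ is nonnull for all $\eta>0$. We put $\Omega_c=\{\pp\ge1\}$ and $\pp_c=\pp|_{\Omega_c}$. The constants implicit in $\lesssim$ and $\approx$ never depend on the coefficients, the indices or the number of terms involved.

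The space $L_{\pp}$ consists of the measurable functions $f$ with
\[
\rho(f):=\int_\Omega\abs{f}^{\pp}\,d\mu<\infty,
\]
and its quasi-norm is $\norm{f}=\inf\{t>0\colon\rho(f/t)\le1\}$. Since $\rho(f/\norm{f})=1$ for $f\ne0$,
\begin{equation}\label{eq:modular}
\min\bigl\{\norm{f}^{\pp^-},\norm{f}^{\pp^+}\bigr\}\le\rho(f)\le\max\bigl\{\norm{f}^{\pp^-},\norm{f}^{\pp^+}\bigr\}.
\end{equation}
Thus $\norm{\cdot}$ is bounded, or bounded away from zero, on a set exactly when $\rho$ is, and the dominated convergence theorem holds in $L_{\pp}$.

If $w\colon\Omega\to(0,\infty)$ is measurable, then $f\mapsto w^{-1/\pp}f$ is a support-preserving isometry from $L_{\pp}(\mu)$ onto $L_{\pp}(w\,d\mu)$. Such a \emph{change of density} does not affect null sets, atoms or essential ranges. In particular, we may take $\mu$ to be a probability measure when convenient.

The second assertion of the next lemma is Day's classical argument \cite{Day}.

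\begin{lemma}\label{lem:dual}
For each bounded linear functional $x^*$ on $L_{\pp}$ there is a measurable function $g$ such that $fg$ is integrable and $x^*(f)=\int_\Omega fg\,d\mu$ for all $f\in L_{\pp}$. If $\mu$ is nonatomic, then $g=0$ a.e.\ outside $\Omega_c$.
\end{lemma}

\begin{proof}
Assume that $\mu(\Omega)=1$, and let $g$ be the Radon--Nikodym derivative of the measure $A\mapsto x^*(\chi_A)$. The formula holds for bounded $f$. By monotone convergence $\int_\Omega\abs{fg}\,d\mu\le\norm{x^*}\norm{f}$ for all $f\in L_{\pp}$, and then the formula holds in general by dominated convergence.

If $\mu$ is nonatomic and $0<s<1$, split $\{\pp\le s\}$ into $N$ sets of measure at most $1/N$. Their indicator functions have quasi-norm at most $N^{-1/s}$. Hence $\int_{\{\pp\le s\}}\abs{g}\,d\mu\le\norm{x^*}N^{1-1/s}$, which tends to zero as $N\to\infty$.
\end{proof}

\subsection{Bourgin--Nakano spaces}
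When $\mu$ is the counting measure on a countable set we write $\ell_{\pp}$ for $L_{\pp}$. If $\pp$ is a sequence, $\Lambda(\pp)$ denotes the set of limits of its convergent subsequences. Considering the cases $t\le2^{-n}$ and $t>2^{-n}$ separately, we see that
\begin{equation}\label{eq:close}
t^u\le2t^v+2^{-n\pp^-},\qquad 0\le t\le1,\quad u,v\ge\pp^-,\quad\abs{u-v}\le1/n.
\end{equation}
Summing over $n$ gives a special case of Nakano's criterion \cite{Nakano}:
\begin{equation}\label{eq:Nakano}
\ell_{(r_n)}=\ell_r\quad\text{if } r_n\ge\pp^-\text{ and }\abs{r_n-r}\le1/n\text{ for all }n\in\NN.
\end{equation}
Here and below, equality of spaces includes equivalence of quasi-norms.

\subsection{Sequence spaces}
As in \cite{AB}, a \emph{sequence space} is a quasi-Banach lattice $\Sym\subseteq\FF^\NN$ that contains the unit vectors $\ee_n$ and has the Fatou property, possibly with a constant. For $J\subseteq\NN$, we write $c_{00}(J)$ for the linear span of $(\ee_n)_{n\in J}$. The Fatou property serves only to ensure that two sequence spaces coincide when their quasi-norms are equivalent on $c_{00}=c_{00}(\NN)$. So our arguments apply equally to the closed span of an unconditional basic sequence.

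We call $\Sym$ \emph{semi-normalized} if $\norm{\ee_n}_\Sym\approx1$, and \emph{subsymmetric} if, in addition, $(\ee_n)$ is equivalent to all its subsequences. We say that $\Sym$ \emph{complementably embeds} into $L_{\pp}$ if there are bounded linear maps
\[
T\colon\Sym\to L_{\pp},\qquad S\colon L_{\pp}\to\Sym,\qquad S\circ T=\Id_\Sym.
\]
In this situation we always write $x_n=T\ee_n$, we let $x_n^*(f)$ be the $n$th coordinate of $Sf$, and we let $g_n$ be the function that represents $x_n^*$ by Lemma~\ref{lem:dual}. We also fix unimodular measurable functions $\theta_n$ with $\theta_ng_n=\abs{g_n}$, and set
\[
\nu_n(A)=\int_A\abs{x_ng_n}\,d\mu,\qquad A\in\Sigma.
\]
Each $\nu_n$ is a finite measure, and $\nu_n(\Omega)\ge x_n^*(x_n)=1$. If $T$ and $S$ can be chosen so that both $(x_n)$ and $(g_n)$ are disjointly supported, we say that $\Sym$ \emph{complementably disjointly embeds} into $L_{\pp}$.

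\section{Square functions of complemented sequences}\label{sec:square}\noindent
Let $\EE$ denote the average over all choices of signs $\varepsilon_j=\pm1$. We use Khintchine's inequalities for vectors $v_j$ in a Euclidean space (see, e.g., \cite[Theorem~11.1]{DJT}):
\begin{equation}\label{eq:Khintchine}
\Bigl(\EE\Bigl|\sum_j\varepsilon_jv_j\Bigr|^s\Bigr)^{1/s}\approx\Bigl(\sum_j\abs{v_j}^2\Bigr)^{1/2},\qquad0<s<\infty.
\end{equation}
The constants depend only on $s$. As the left-hand side is nondecreasing in $s$, they are uniform on compact subsets of $(0,\infty)$. For a function $F$ from $\Omega$ into a Euclidean space, $\norm{F}$ and $\rho(F)$ refer to the scalar function $\abs{F}$.

\begin{lemma}\label{lem:square}
Put $q=\pp^+$. For finite families $(F_j)$ of functions with values in a Euclidean space and coordinates in $L_{\pp}$,
\[
\Bigl\|\Bigl(\sum_j\abs{F_j}^2\Bigr)^{1/2}\Bigr\|\approx\Bigl(\EE\Bigl\|\sum_j\varepsilon_jF_j\Bigr\|^q\Bigr)^{1/q},
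\]
with constants that depend only on $\pp^-$ and $\pp^+$.
\end{lemma}

\begin{proof}
Write $\sigma=(\sum_j\abs{F_j}^2)^{1/2}$, $F_\varepsilon=\sum_j\varepsilon_jF_j$ and $k=q/\pp^-$. By \eqref{eq:Khintchine} and \eqref{eq:modular},
\[
\rho(\sigma)\lesssim\EE\,\rho(F_\varepsilon)\le1+\EE\norm{F_\varepsilon}^q.
\]
By \eqref{eq:modular}, Minkowski's integral inequality and \eqref{eq:Khintchine},
\[
\EE\norm{F_\varepsilon}^q\le1+\EE\,\rho(F_\varepsilon)^k
\le1+\Bigl(\int_\Omega\bigl(\EE\abs{F_\varepsilon}^{k\pp}\bigr)^{1/k}d\mu\Bigr)^k
\lesssim1+\rho(\sigma)^k.
\]
So each side of the desired estimate is bounded when the other is at most one. Both sides are homogeneous, and the result follows.
\end{proof}

\begin{lemma}\label{lem:restrict}
Suppose that a sequence space $\Sym$ complementably embeds into $L_{\pp}$. Let $J\subseteq\NN$, and let $(A_n)_{n\in J}$ be measurable sets such that $\delta:=\inf_{n\in J}\nu_n(A_n)>0$. Then
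\[
\norm{a}_\Sym\approx\Bigl\|\Bigl(\sum_n\abs{a_nx_n}^2\chi_{A_n}\Bigr)^{1/2}\Bigr\|,\qquad a\in c_{00}(J).
\]
\end{lemma}

\begin{proof}
Since $\norm{\sum_n\varepsilon_nb_nx_n}\approx\norm{b}_\Sym$ for all signs, Lemma~\ref{lem:square} gives
\begin{equation}\label{eq:full}
\norm{b}_\Sym\approx\Bigl\|\Bigl(\sum_n\abs{b_nx_n}^2\Bigr)^{1/2}\Bigr\|,\qquad b\in c_{00}.
\end{equation}
This proves the inequality $\gtrsim$. For the converse, let $I$ be the support of $a$. For $f\in L_{\pp}$ consider the $\FF^I$-valued function $Uf=(x_n^*(f)\,x_n)_{n\in I}$. By \eqref{eq:full}, $\norm{Uf}\lesssim\norm{Sf}_\Sym\lesssim\norm{f}$. Applying Lemma~\ref{lem:square} to both sides, we obtain
\[
\Bigl\|\Bigl(\sum_{n\in I}\abs{Uf_n}^2\Bigr)^{1/2}\Bigr\|\lesssim\Bigl\|\Bigl(\sum_{n\in I}\abs{f_n}^2\Bigr)^{1/2}\Bigr\|,\qquad f_n\in L_{\pp}.
\]
Take $f_n=\theta_n\abs{a_nx_n}\chi_{A_n}$. Then $x_n^*(f_n)=\abs{a_n}\nu_n(A_n)$, so $\abs{Uf_n}\ge\delta\abs{a_nx_n}$. By \eqref{eq:full}, the left-hand side is $\gtrsim\norm{a}_\Sym$.
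\end{proof}

\section{Complemented subsymmetric sequences in variable exponent Lebesgue spaces}\label{sec:main}\noindent
We begin with the median argument.

\begin{proposition}\label{prop:median}
Suppose that a semi-normalized sequence space $\Sym$ complementably embeds into $L_{\pp}$. Let $J\subseteq\NN$, and let $(A_n)_{n\in J}$ be pairwise disjoint measurable sets with $\inf_{n\in J}\nu_n(A_n)>0$. Then there are $r_n\in R(\pp|_{A_n})$, $n\in J$, such that
\[
\norm{a}_\Sym\approx\norm{a}_{\ell_{(r_n)}},\qquad a\in c_{00}(J).
\]
\end{proposition}

\begin{proof}
Let $r_n$ be the least $t$ such that $\nu_n(A_n\cap\{\pp\le t\})\ge\nu_n(A_n)/2$. By minimality, $r_n\in R(\pp|_{A_n})$, and each of the sets
\[
B_n=A_n\cap\{\pp\ge r_n\},\qquad C_n=A_n\cap\{\pp\le r_n\}
\]
has $\nu_n$-measure at least $\nu_n(A_n)/2$. Put $u_n=x_n\chi_{B_n}$ and $v_n=x_n\chi_{C_n}$. By Lemma~\ref{lem:restrict} and disjointness,
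\[
\Bigl\|\sum_na_nu_n\Bigr\|\approx\norm{a}_\Sym\approx\Bigl\|\sum_na_nv_n\Bigr\|,\qquad a\in c_{00}(J).
\]
In particular, $\rho(u_n)\approx1\approx\rho(v_n)$. If $\sup_n\abs{a_n}\le1$, then $\abs{a_n}^{\pp}\le\abs{a_n}^{r_n}$ on $B_n$, and the reverse inequality holds on $C_n$. Therefore
\[
\rho\Bigl(\sum_na_nu_n\Bigr)\lesssim\sum_n\abs{a_n}^{r_n}\lesssim\rho\Bigl(\sum_na_nv_n\Bigr).
\]
If $\sum_n\abs{a_n}^{r_n}\le1$, the first inequality applies and gives $\norm{a}_\Sym\lesssim1$. If $\norm{a}_\Sym\le\inf_n\norm{\ee_n}_\Sym$, the second applies and gives $\sum_n\abs{a_n}^{r_n}\lesssim1$. We conclude by homogeneity.
\end{proof}

Taking the supports of the vectors $x_n$ as the sets $A_n$, we see that every complemented, semi-normalized, disjointly supported sequence of $L_{\pp}$ spans a Bourgin--Nakano space. Subsymmetry plays no role in the proof of the next theorem either.

\begin{theorem}\label{thm:main}
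Suppose that a semi-normalized sequence space $\Sym$ complementably embeds into $L_{\pp}$. Then there is $r\in\{2\}\cup R(\pp)$ such that a subsequence of $(\ee_n)$ is equivalent to the unit vector system of $\ell_r$. In particular, $\Sym=\ell_r$ if $\Sym$ is subsymmetric. Moreover, we can take
\begin{enumerate}[label=(\alph*)]
\item\label{it:nonatomic} $r\in\{2\}\cup R(\pp_c)$ if $\mu$ is nonatomic, and
\item\label{it:atomic} $r\in\Lambda(\pp)$ if $\mu$ is the counting measure on $\NN$.
\end{enumerate}
\end{theorem}

\begin{proof}
Change the density so that $\mu(\Omega)=1$. We distinguish two cases.

\smallskip\noindent
\emph{Case 1: there are $M>0$ and an infinite set $J$ such that $\nu_n(\{\abs{x_n}\le M\})\ge1/2$ for all $n\in J$.} Put $y_n=M^{-1}\abs{x_n}\chi_{\{\abs{x_n}\le M\}}$. By Lemma~\ref{lem:restrict},
\[
\norm{a}_\Sym\approx\norm{\sigma_a},\qquad\sigma_a:=\Bigl(\sum_n\abs{a_n}^2y_n^2\Bigr)^{1/2},\qquad a\in c_{00}(J).
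\]
For functions with values in $[0,1]$, convergence to zero in $L_{\pp}$ and in $L_2$ are equivalent, since both amount to convergence in measure. As $\norm{y_n}\approx1$, we get $c:=\inf_{n\in J}\int_\Omega y_n^2\,d\mu>0$. If $\norm{a}_2=1$, then $0\le\sigma_a\le1$ and $\int_\Omega\sigma_a^2\,d\mu\ge c$, so $\norm{\sigma_a}\approx1$ for the same reason. Hence $\norm{a}_\Sym\approx\norm{a}_2$ on $c_{00}(J)$, and we take $r=2$.

This case cannot occur in \ref{it:atomic}. Indeed, if $\Omega=\NN$, a subsequence of $(\theta_ny_n)_{n\in J}$ converges pointwise, and so in $L_{\pp}$, to some $f$. The functionals $x_n^*$ are uniformly bounded and $x_n^*(\theta_ny_n)\ge1/(2M)$, so $(x_n^*(f))_{n\in J}$ does not tend to zero. But this sequence is square summable, because $Sf\in\Sym$.

\smallskip\noindent
\emph{Case 2: for each $M>0$ we have $\nu_n(\{\abs{x_n}>M\})>1/2$ for all large $n$.} By Chebyshev's inequality, $\sup_n\mu(\{\abs{x_n}>M\})\to0$ as $M\to\infty$. Each $\nu_n$ is finite and absolutely continuous with respect to $\mu$. So we can recursively choose first $M_k$ and then $n_k>n_{k-1}$ in such a way that the sets $E_k=\{\abs{x_{n_k}}>M_k\}$ satisfy
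\[
\nu_{n_k}(E_k)>1/2,\qquad\nu_{n_j}(E_k)\le2^{-k-1}\quad\text{for }j<k.
\]
The sets $A_{n_k}=E_k\setminus\bigcup_{l>k}E_l$ are pairwise disjoint, and $\nu_{n_k}(A_{n_k})\ge1/4$. Let $r_{n_k}\in R(\pp|_{A_{n_k}})$ be given by Proposition~\ref{prop:median}. After passing to a subsequence, $\abs{r_{n_k}-r}\le1/k$ for some $r\in R(\pp)$. By \eqref{eq:Nakano}, $(\ee_{n_k})$ is equivalent to the unit vector system of $\ell_r$.

In \ref{it:nonatomic}, the measures $\nu_n$ are carried by $\Omega_c$ by Lemma~\ref{lem:dual}. So we may use $A_{n_k}\cap\Omega_c$ in place of $A_{n_k}$, and then $r\in R(\pp_c)$. In \ref{it:atomic}, choose $j_k\in A_{n_k}$ with $\abs{\pp(j_k)-r_{n_k}}\le1/k$. The integers $j_k$ are distinct, so $r\in\Lambda(\pp)$.
\end{proof}

It remains to see that the admissible indices do occur. This is known: part \ref{it:lr} below is due to Hern\'andez and Ruiz \cite{HR}, and part \ref{it:l2} is the usual Rademacher projection.

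\begin{lemma}\label{lem:converse}
Suppose that $\mu$ is nonatomic.
\begin{enumerate}[label=(\roman*)]
\item\label{it:lr} If $r\in R(\pp_c)$, then $\ell_r$ complementably disjointly embeds into $L_{\pp}$.
\item\label{it:l2} If $\{\pp>1\}$ is nonnull, then $\ell_2$ complementably embeds into $L_{\pp}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:lr} Choose sets $D_n\subseteq\Omega_c\cap\{\abs{\pp-r}\le1/(2n)\}$ such that $0<\mu(D_{n+1})\le\mu(D_n)/3<\infty$. The sets $E_n=D_n\setminus\bigcup_{k>n}D_k$ are pairwise disjoint and nonnull. Change the density so that $\mu(E_n)=1$ for all $n$, and define
\[
Ta=\sum_na_n\chi_{E_n},\qquad Sf=\Bigl(\int_{E_n}f\,d\mu\Bigr)_{n=1}^\infty.
\]
Put $K=2+\sum_n2^{-n\pp^-}$. If $\norm{a}_r\le1$, then $\rho(Ta)\le K$ by \eqref{eq:close}. Next, let $s_n\ge1$ be the essential infimum of $\pp$ on $E_n$. We have $\abs{f}^{s_n}\le2\abs{f}^{\pp}+2^{-n\pp^-}$ a.e.\ on $E_n$, by \eqref{eq:close} where $\abs{f}\le1$ and trivially elsewhere. By Jensen's inequality, $\rho(f)\le1$ implies $\sum_n\abs{(Sf)_n}^{s_n}\le K$. In view of \eqref{eq:Nakano}, both $T\colon\ell_r\to L_{\pp}$ and $S\colon L_{\pp}\to\ell_r$ are bounded, and clearly $S\circ T=\Id_{\ell_r}$.

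\ref{it:l2} Choose $s>1$ and $E\subseteq\{\pp\ge s\}$ with $0<\mu(E)<\infty$. We may assume that $\mu(E)=1$. Let $(h_n)$ be a Rademacher sequence on $E$. By \eqref{eq:Khintchine}, the map $a\mapsto\sum_na_nh_n$ is bounded from $\ell_2$ into $L_{\pp^+}(E)$ and into $L_{s/(s-1)}(E)$. Hence its left inverse $f\mapsto(\int_Efh_n\,d\mu)_{n=1}^\infty$ is bounded from $L_s(E)$ into $\ell_2$. Since $L_{\pp^+}(E)\subseteq L_{\pp}(E)\subseteq L_s(E)$ continuously, the result follows.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.4]{AB}}]\label{thm:nonatomic}
Let $\mu$ be nonatomic and $\sigma$-finite, and suppose that $0<\pp^-\le\pp^+<\infty$ and that $\{\pp>1\}$ is nonnull. For a subsymmetric sequence space $\Sym$, these conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Sym$ complementably embeds into $L_{\pp}$.
\item Either $\Sym=\ell_2$, or $\Sym$ complementably disjointly embeds into $L_{\pp}$.
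\item There is $r\in\{2\}\cup R(\pp_c)$ such that $\Sym=\ell_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main}\ref{it:nonatomic} shows that (i) implies (iii). By Lemma~\ref{lem:converse}, (iii) implies (ii), and (ii) implies (i).
\end{proof}

The remaining nonatomic case, $\pp\le1$, is \cite[Theorem~5.5]{AB}, whose short proof we have no reason to change. If a semi-normalized sequence space $\Sym$ complementably embeds into $L_{\pp}$, then $Sf=S(f\chi_{\Omega_c})$ by Lemma~\ref{lem:dual}. So $\Omega_c$ is nonnull and $\Sym$ complementably embeds into $L_1(\Omega_c)$. By \cite{LP}, every semi-normalized complemented unconditional basic sequence of an $L_1$-space is equivalent to the unit vector system of $\ell_1$, so $\Sym=\ell_1$. The converse is contained in Lemma~\ref{lem:converse}\ref{it:lr}.

\begin{theorem}[{\cite[Theorem~5.7]{AB}}]\label{thm:atomic}
Let $\pp\colon\NN\to(0,\infty)$ satisfy $0<\pp^-\le\pp^+<\infty$. For a subsymmetric sequence space $\Sym$, these conditions are equivalent.
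\begin{enumerate}[label=(\roman*)]
\item $\Sym$ complementably embeds into $\ell_{\pp}$.
\item There is $r\in\Lambda(\pp)$ such that $\Sym=\ell_r$.
\item $\Sym=\ell_{\pq}$ for some subsequence $\pq$ of $\pp$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main}\ref{it:atomic} shows that (i) implies (ii). If $r\in\Lambda(\pp)$, there is a subsequence $\pq=(q_n)$ of $\pp$ with $\abs{q_n-r}\le1/n$, so (ii) implies (iii) by \eqref{eq:Nakano}. A coordinate projection shows that (iii) implies (i).
\end{proof}

\end{document}
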